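# When does dissipation in the ODE state prove input-to-state stability? Sharp criteria for ODE–PDE loops and Krasovskii functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a nonlinear ODE in feedback with a stable linear infinite-dimensional system, and a Lyapunov functional that dissipates only in the ODE state, at rate $\alpha$. We give a necessary and sufficient condition for every such functional to imply input-to-state stability (ISS). For the heat equation, $\alpha$ must grow at least linearly; for transport in $L^p$, at least like $r^p$. For delay equations in the supremum norm no rate suffices. Nevertheless, we prove that the implication holds for Krasovskii's classical functionals with a quadratic rate and commensurate delays, with no growth restriction on the vector field or the integrands. It fails for every incommensurate set of delays and for every subquadratic rate.

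## 1. Introduction

Dashkovskiy, Kapustyan and Slynko [1] prove ISS for a nonlinear, possibly unstable ODE coupled to a stable parabolic equation with boundary disturbances. Most of their hypotheses serve to make a Lyapunov functional dissipate in both components. Since the PDE is already stable, one would like to check only

$$\dot V\le-\alpha(|x(t)|)+\gamma(|u(t)|),\qquad \alpha,\gamma\in\mathcal K_\infty, \tag{1}$$

where $x$ is the ODE state and $u$ the disturbance. We determine when this is enough.

**Previous results.** The general Lyapunov theory, including non-coercive functionals [2] and the recent converse theorem [3], uses dissipation in the full state. In finite dimensions, output dissipation and detectability give ISS under growth conditions [4].

Inequality (1) has been studied most for delay equations, where the PDE is a transport equation and (1) is called *pointwise dissipation*. Chaillet, Pepe, Mason and Chitour [5] conjectured that it implies ISS; see [6, Conjecture 4]. The following is known.

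- It implies integral ISS [7].
- It implies ISS under growth restrictions on the vector field or the functional [5, 8, 9].
- It implies ISS if, in addition, $V$ is nonincreasing whenever it dominates the input [10].
- The general conjecture is false. De Iuliis and Pepe [11] announced a counterexample in September 2026, and a stronger one is reported in [10].

The authors of [10] therefore ask for the least conservative assumptions under which the conjecture holds. The related question for exponential stability is raised in [8].

**New results.** To our knowledge, the following are the first necessary and sufficient conditions for this problem.

1. For every stable linear PDE block, we characterize the rates $\alpha$ for which (1) implies ISS (Theorem 1). We compute the threshold for heat and transport equations (Corollary 2).
2. We prove the conjecture for a class of functionals whose integral terms may grow arbitrarily fast (Theorem 3).
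3. For the classical functionals $|x(t)|^2+\sum_i\int_{t-h_i}^tW_i(x(s))\,ds$ and at most quadratic rates, we decide the conjecture completely. The answer depends on the arithmetic of the delays (Theorem 4).

We also answer the exponential stability question negatively (Proposition 5), and obtain a simpler Lyapunov test for the nonlinear system of [1] (Corollary 7).

## 2. Setting and results

### Blocks and loops

A *linear block* consists of a Banach space $X$, a surjective linear map $C:X\to\mathbb R^n$ with $|C\xi|\le\|\xi\|$, and a vector space of continuous *trajectories* $\xi:[0,\infty)\to X$ that is closed under left shifts. We require two properties.

First, for every $\xi_0$ and every continuous $x$ with $x(0)=C\xi_0$, there is a trajectory with $\xi(0)=\xi_0$ and $C\xi(t)=x(t)$. We say that it is *driven by* $x$. Second, for some $M\ge1$ and $\omega>0$,

$$\|\xi(t)\|\le Me^{-\omega t}\|\xi(0)\|+M\max_{[0,t]}|x|. \tag{2}$$

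By linearity, (2) gives uniqueness and causality. A periodic $x$ drives exactly one periodic trajectory, because an iterate of the period map is a contraction on $\{C\xi=x(0)\}$. That trajectory satisfies $\|\xi(t)\|\le M\max|x|$.

The main examples are these.

- **(H)** $\xi=(x,w)\in\mathbb R^n\times L^2(0,1)$, with $w_t=w_{ss}+c_0w+B(s)^Tx$, $w(0,t)=b_0^Tx$ and $w(1,t)=b_1^Tx$. Here $c_0<\pi^2$, $B\in L^2$ and $(B,b_0,b_1)\ne0$.
- **(T$_p$)** $\xi=(x,w)\in\mathbb R^n\times L^p(0,1;\mathbb R^n)$, $1\le p<\infty$, with $w_t+w_s=0$ and $w(0,t)=x(t)$.
- **(D)** $\xi=x_t\in C([-\Delta,0];\mathbb R^n)$, where $x_t(s)=x(t+s)$.

A *loop* over the block may have finitely many further ODE states $z$. Put $y=(x,z)$ and $\Xi=(\xi,z)$, with norms $|y|=\max(|x|,|z|_\infty)$ and $\|\Xi\|=\max(\|\xi\|,|z|_\infty)$. Then (2) also holds for $(\Xi,y)$. The loop is

$$\dot y=f(\Xi,u),\qquad u\in L^\infty(\mathbb R_+;\mathbb R^m),$$

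where $f$ is Lipschitz on bounded sets and $f(0,0)=0$. The contraction principle gives unique maximal solutions, which continue as long as they stay bounded. A *delay system* is a loop over (D) without further states.

The loop is *ISS* if $\|\Xi(t)\|\le\beta(\|\Xi(0)\|,t)+\tilde\gamma(\|u\|_\infty)$ for some $\beta\in\mathcal{KL}$ and $\tilde\gamma\in\mathcal K_\infty$.

### Certificates

Let $\Xi_e(t)$ be the trajectory from $\Xi$ driven by $y+te$, and set

$$D^+V(\Xi;e)=\limsup_{t\downarrow0}\frac{V(\Xi_e(t))-V(\Xi)}t.$$

For (D) this is Driver's derivative. An *$\alpha$-certificate* is a functional $V$, Lipschitz on bounded sets, such that for some $\alpha_1,\alpha_2,\gamma\in\mathcal K_\infty$,

$$\alpha_1(|y|)\le V(\Xi)\le\alpha_2(\|\Xi\|) \tag{3}$$

and $D^+V(\Xi;f(\Xi,u))\le-\alpha(|y|)+\gamma(|u|)$. It is *coercive* if $V(\Xi)\ge\alpha_1(\|\Xi\|)$.

Along solutions, a certificate satisfies

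$$V(\Xi(t))+\int_s^t\alpha(|y|)\le V(\Xi(s))+\gamma(\|u\|_\infty)(t-s). \tag{4}$$

Indeed, for continuous $u$, (2) identifies $D^+V$ with the Dini derivative along the solution. General inputs follow by approximation and Gronwall's lemma. By (2)–(4), all solutions are global.

### The criterion for loops

Write $\langle\cdot\rangle$ for the mean over a period. Define the *holding cost* of the block by

$$H_\alpha(R)=\inf\Big\langle\alpha\big(\max\{|x|,\;R-\|\xi\|\}\big)\Big\rangle,$$

where the infimum is over all periodic trajectories. It measures the least mean dissipation needed to keep the state of size about $R$, when any shortfall is made up by an ODE state. It is nondecreasing in $R$ and involves neither $f$ nor $V$.

**Theorem 1.** *Fix a linear block and $\alpha\in\mathcal K_\infty$ with $\alpha(r)=O(r)$ as $r\to0$. The following are equivalent.*

1. *Every loop over the block that has an $\alpha$-certificate is ISS.*
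2. *Every loop over the block that has a coercive $\alpha$-certificate is ISS.*
3. *$H_\alpha(R)\to\infty$ as $R\to\infty$.*

The condition at $0$ is used only to construct counterexamples. These use two further ODE states.

**Corollary 2.** *These statements hold*

- *for (H) if and only if $\liminf_{r\to\infty}\alpha(r)/r>0$;*
- *for (T$_p$) if and only if $\liminf_{r\to\infty}\alpha(r)/r^p>0$;*
- *for (D) for no $\alpha$.*

### Krasovskii functionals

For delay systems, no assumption on the rate alone can rescue the conjecture. The structure of the functional can.

**Theorem 3.** *Suppose that a delay system has an $\alpha$-certificate*

$$V(\phi)=Y(\phi)+\sum_{i=1}^L\int_{-ih}^0W_i(\phi(s))\,ds,\qquad Lh\le\Delta,$$

*with continuous $W_i\ge0$. Suppose that, for a constant $C_0$ and a probability measure $\nu$ on $[-\Delta,0]$,*

$$\alpha_1(|\phi(0)|)\le Y(\phi)\le C_0\Big(1+\int\alpha(|\phi(s)|)\,\nu(ds)\Big). \tag{5}$$

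*Then the system is ISS.*

Nothing is assumed about the growth of $f$ or of the $W_i$. For example, let $F_i$ be any convex $C^2$ functions with $F_i(0)=0$. Let $J$ be skew-symmetric and Lipschitz on bounded sets. Then

$$\dot x=-x+J(x_t,u)x+\sum_{i=1}^L\big[\nabla F_i(x(t-ih))-\nabla F_i(x(t))\big]+u$$

is ISS. Indeed, with $Y=|\phi(0)|^2$ and $W_i(x)=2(x\cdot\nabla F_i(x)-F_i(x))\ge0$, convexity gives $D^+V\le-|x|^2+|u|^2$.

**Theorem 4.** *Fix delays $h_1,\dots,h_\ell>0$ and $\alpha\in\mathcal K_\infty$ with $\alpha(r)\le cr^2$ for some $c$. The following are equivalent.*

1. *Every delay system that has an $\alpha$-certificate of the form*
$$V(\phi)=|\phi(0)|^2+\sum_{i=1}^\ell\int_{-h_i}^0W_i(\phi(s))\,ds,\qquad W_i\ge0\text{ continuous}, \tag{6}$$
*is ISS.*
2. *All ratios $h_i/h_j$ are rational, and $\liminf_{r\to\infty}\alpha(r)/r^2>0$.*

*If the second statement fails, there is a counterexample of dimension at most three, with smooth $W_i$, whose vector field involves only discrete delays from the given list.*

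**Proposition 5.** *There is a planar delay system without input that is not globally exponentially stable, although it has a functional $V$, Lipschitz on bounded sets, with*

$$e^{-2}\|\phi\|^2\le V(\phi)\le400\|\phi\|^2,\qquad D^+V\le-|\phi(0)|^2.$$

## 3. Reduction to recurrence

The following lemma is in the spirit of the ISS superposition theorems [12].

**Lemma 6.** *Consider a family of solutions on $[0,\infty)$, closed under left shifts, that satisfies (3), (4) and*

$$\|\Xi(t)\|\le Me^{-\omega t}\|\Xi(0)\|+M\max_{[0,t]}|y|+\kappa(\|u\|_\infty), \tag{7}$$

*with $\kappa\in\mathcal K\cup\{0\}$. Suppose that $|\dot y|$ is bounded on bounded sets of states and inputs.*

*Suppose also that the family is recurrent: for every $d>0$ there is $R(d)>0$ such that each solution with $\|u\|_\infty\le d$ and $\|\Xi(0)\|\le N$ meets the ball $\|\Xi\|\le R(d)$ within a time depending only on $(d,N)$. Then the family is ISS.*

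*Proof.* By (3), (4) and (7), solutions are bounded on $[0,T]$ in terms of $(N,d,T)$. Apply recurrence from time $1$. A solution starting in the $R(d)$-ball then returns to it at some time in an interval $[1,T'(d)]$. Hence it stays forever in a ball of some radius $R'(d)$.

Fix $0<\rho\le R(1)$, and consider solutions with $\|u\|_\infty\le1$ that start in the $R(1)$-ball. They have a common bound on $|\dot y|$. Choose $T_0>0$ with $Me^{-\omega T_0}R'(1)\le\rho/3$.

Suppose $\kappa(\|u\|_\infty)\le\rho/3$ and $\|\Xi(t+T_0)\|>\rho$. By (7), $|y|\ge\rho/(3M)$ somewhere in $[t,t+T_0]$. The bound on $\dot y$ then gives $\int_t^{t+T_0}\alpha(|y|)\ge e_\rho$ for a constant $e_\rho>0$.

Choose $d_\rho\in(0,1]$ with $\kappa(d_\rho)\le\rho/3$ and $\gamma(d_\rho)T_0\le\min(e_\rho/2,\rho)$. If $\|u\|_\infty\le d_\rho$, each step of length $T_0$ either ends in the $\rho$-ball or lowers $V$ by at least $e_\rho/2$. So the solution reaches the $\rho$-ball in bounded time. From then on, $V\le\alpha_2(\rho)$ at the ends of steps, and at all times

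$$\|\Xi\|\le(M+1)\rho+M\alpha_1^{-1}(\alpha_2(\rho)+\rho).$$

This bound tends to $0$ with $\rho$.

Let $\Omega(r,t,d)$ be the supremum of $\|\Xi(s)\|$ over $s\ge t$, $\|\Xi(0)\|\le r$ and $\|u\|_\infty\le d$. We have shown that $\Omega$ and $B(d):=\sup_r\lim_{t\to\infty}\Omega(r,t,d)$ are finite, and that $B(d)$ and $\Omega(d,0,d)$ tend to $0$ with $d$. Put

$$\beta(r,t)=\sup_{0\le d\le r}\big(\Omega(r,t,d)-B(2d)\big)_+\le\Omega(r,0,r).$$

For any $d_0>0$, cover $[d_0,r]$ by finitely many intervals $[d',2d']$. Monotonicity in $d$ gives $\limsup_{t\to\infty}\beta(r,t)\le B(d_0)$. Thus $\beta(r,t)\to0$. Finally,

$$\Omega(r,t,d)\le\beta(r,t)+B(2d)+\Omega(d,0,d).$$

These monotone functions have $\mathcal{KL}$ and $\mathcal K_\infty$ majorants. ∎

## 4. ODE–PDE loops

In Theorem 1, the implication 1 ⇒ 2 is trivial.

### Proof of 3 ⇒ 1

We verify recurrence. Given $d$, choose $R$ with $H_\alpha(R)\ge\gamma(d)+1$. Suppose that $\|u\|_\infty\le d$, $\|\Xi(0)\|\le N$, and $\|\Xi\|>R+1$ on $[0,T]$. We must bound $T$, and may assume $Me^{-\omega T}\le1/2$.

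Redefine $x$ after time $T$ as follows. Bring it linearly to $0$ on $[T,T+\eta]$. Keep it at $0$ until the first time $T'\ge T+\eta$ with $\|\xi(T')\|\le R+1$. Then bring it linearly to $x(0)$ on $[T',P]$, where $P=T'+\eta$. By (2), $\|\xi(P)\|\le M(R+1+N)$.

Let $\tilde\xi$ be the periodic trajectory driven by the $P$-periodic extension of $x$. On $[0,P]$, the difference $e=\tilde\xi-\xi$ is driven by $0$, so $\|e(P)\|\le\|e(0)\|/2$. Since $e(0)-e(P)=\xi(P)-\xi(0)$,

$$\|e(0)\|\le2\big(M(R+1+N)+N\big).$$

Hence $\|e\|\le1$ on $[T_0,P]$, where $T_0$ depends only on $(N,R)$. We may assume $T\ge T_0$.

The integrand $\alpha(\max\{|x|,R-\|\tilde\xi\|\})$ is at most $\alpha(|y|)+\alpha(R)$ on $[0,T_0]$. It is at most $\alpha(|y|)$ on $[T_0,T]$, because there either $\|\xi\|>R+1$ or $|z|_\infty>R+1$. It vanishes on $[T+\eta,T')$. The two remaining intervals contribute $O(\eta)$. Letting $\eta\to0$ and using (4), we get

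$$TH_\alpha(R)\le\int_0^T\alpha(|y|)+T_0\alpha(R)\le\alpha_2(N)+\gamma(d)T+T_0\alpha(R).$$

So $T\le\alpha_2(N)+T_0\alpha(R)$, and Lemma 6 applies. ∎

### Proof of 2 ⇒ 3

We construct a certificate that, on a large open set, depends only on one bounded ODE coordinate. On that set the other coordinates can move freely.

**The certificate.** Take $z=(q,\theta)$ and write $y=(y',\theta)$. Let $S(t)$ be the semigroup of the loop $\dot y=-y$. Applying (2) on $[0,t]$ and $[t,2t]$ shows that it is exponentially stable. For small $\lambda\in(0,1]$, therefore, $N(\Xi)=\sup_{t\ge0}e^{\lambda t}\|S(t)\Xi\|$ is an equivalent norm, and

$$N(\Xi)\ge|y|,\qquad N(S(t)\Xi)\le e^{-\lambda t}N(\Xi). \tag{8}$$

Put $E(\theta)=\theta_+/(1-\theta)$ for $\theta<1$, and $E(\theta)=\infty$ for $\theta\ge1$. Let $K$ be smooth, with $K(0)=0$ and with $K(r)/r\ge1$ nondecreasing. It will be chosen later. Define

$$\rho=\max\big\{N,\ \min\{E(\theta),K(N)\}\big\}.$$

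Then $\rho$ is Lipschitz on bounded sets and $N\le\rho\le K(N)$. For $0<s\le1$ we have $E(s\theta)\le sE(\theta)$ and $K(sr)\le sK(r)$. Hence $\rho(S(t)\Xi)\le e^{-\lambda t}\rho(\Xi)$.

Since $\alpha(r)=O(r)$ at $0$, there is a smooth $A\in\mathcal K_\infty$ with $\lambda rA'(r)\ge\alpha(r)$. Put $V=A(\rho)$, and let $U=A\circ E$ on $(0,1)$.

**The loop.** Choose a locally Lipschitz $\bar\alpha$ with $\alpha(\max(r,1))\le\bar\alpha(r)\le\alpha(r)+\alpha(1)+1$. Let

$$\zeta=\min\{1,\ (N-1)_+,\ (E-N)_+,\ (K(N)-E)_+\}.$$

For a smooth nondecreasing $G\ge1$, a locally Lipschitz $g$ on $(0,1)$, and the input $u=(u_0,u')$, set

$$\begin{aligned}\dot y'&=-(1-\zeta)y'+\zeta\,\big(G(N)u'+g(\theta)\big),\\ \dot\theta&=-(1-\zeta)\theta+\zeta\,\frac{u_0^2-\bar\alpha(|y'|)}{U'(\theta)}.\end{aligned} \tag{9}$$

Terms with a factor $\zeta$ are understood to vanish where $\zeta=0$. On a bounded set, $\zeta>0$ confines $\theta$ to a compact subset of $(0,1)$. So the right side is Lipschitz on bounded sets.

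Where $\zeta=0$, the trajectory $\Xi_{-y}(t)$ differs from $S(t)\Xi$ by $O(t^2)$. Thus $D^+V\le-\lambda\rho A'(\rho)\le-\alpha(|y|)$.

Where $\zeta>0$, we have $V=U(\theta)$ in a neighbourhood. There $\theta U'(\theta)\ge EA'(E)\ge\alpha(|y|)$ and $\bar\alpha(|y'|)\ge\alpha(|y|)$.

In both cases $D^+V\le-\alpha(|y|)+u_0^2$. So $V$ is a coercive $\alpha$-certificate for every choice of $K$, $G$ and $g$.

**Failure of ISS.** Suppose $H_\alpha(R)<b$ for all $R$, and take $g=0$. For $j\ge1$, choose a periodic trajectory with cost below $b$ at $R=2j+4$, and put $q=(R-\|\xi\|)_+$. Uniform approximation gives smooth periodic $y_j'=(x_j,q_j)$, driving periodic $\xi_j$, with

$$\max(\|\xi_j\|,|q_j|)\ge j+1,\qquad\langle\alpha(|y_j'|)\rangle<b.$$

Set $u_0^2=\langle\bar\alpha(|y_j'|)\rangle\le b+\alpha(1)+1$. Define a periodic $\theta_j$ with values in $(0,1)$ by

$$U(\theta_j(t))=c_j+\int_0^t\big(u_0^2-\bar\alpha(|y_j'|)\big).$$

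Along $\Xi_j=(\xi_j,q_j,\theta_j)$, the norm $N$ is at least $j+1$ and is bounded independently of $c_j$. Take $c_j$ so large that $E(\theta_j)\ge N+1$.

Now choose $K$ and $G$ so that, for every $j$,

$$K(j+1)\ge1+\max E(\theta_j),\qquad G(j+1)\ge\max|\dot y_j'|.$$

Then $\zeta=1$ along $\Xi_j$, and $\Xi_j$ solves (9) with $u'=\dot y_j'/G(N)$. These periodic solutions are arbitrarily large, while their inputs are uniformly bounded. So (9) is not ISS. ∎

### Proof of Corollary 2

In (H), the coefficients of $w$ in the basis $\sqrt2\sin(\pi ks)$ satisfy $\dot w_k=-\lambda_kw_k+\beta_k^Tx$, where

$$\lambda_k=\pi^2k^2-c_0>0,\qquad\beta_k=B_k+\sqrt2\,\pi k\,\big(b_0-(-1)^kb_1\big).$$

The convolution kernel from $x$ to $w$ therefore has norm $O(t^{-3/4}e^{-\lambda_1t/2})$, which is integrable. This verifies (2).

With $p=1$, it also gives $\langle\|\xi\|^p\rangle\le C_1\langle|x|^p\rangle$ on periodic trajectories. The same inequality holds for (T$_p$), where $\|w(t)\|^p=\int_{t-1}^t|x|^p$.

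Put $\psi=\max\{|x|,R-\|\xi\|\}$. Since $R\le\|\xi\|+\psi$, we get $R^p\le C_2\langle\psi^p\rangle$. Thus $\liminf\alpha(r)/r^p>0$ implies $H_\alpha(R)\to\infty$.

For the converse statements, let $x=\chi e$, where $e$ is a unit vector and $\chi$ is a $1$-periodic train of nonnegative triangular pulses. In each case we obtain $\|\xi(t)\|\ge R$ for all $t$ at arbitrarily small cost, so $H_\alpha\equiv0$.

- In (H), not all $\beta_k$ vanish, since $B_k\to0$ and $(B,b_0,b_1)\ne0$. Choose $k$ and $e$ with $\beta_k^Te\ne0$. Pulses of area $\mu$ give $\|w\|\ge|\beta_k^Te|\exp(-\lambda_k)\mu$, which exceeds $R$ for large $\mu$. At height $r$ the cost is at most $2\mu\alpha(r)/r$.
- In (T$_p$), use height $r$ and width $(p+1)(R/r)^p$. The cost is at most $(p+1)R^p\alpha(r)/r^p$.
- In (D), use period $\Delta$ instead, height $R$, and width tending to $0$. ∎

### Proof of Proposition 5

Use (9) on $C([-1,0];\mathbb R^2)$ with $y=(x,\theta)$ and $u=0$. The norm $N(\phi)=\max_se^s|\phi(s)|$ satisfies (8) with $\lambda=1$. Take $\alpha(r)=A(r)=r^2$, $\bar\alpha(r)=r^2+1$ and $K(r)=20r$. The verification above gives the stated bounds on $V$ and $D^+V$.

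For $j\ge1$, let $R_j=10^j$ and $T_j=2R_j^2$. Choose a smooth $1$-periodic $x_j$ with $\max|x_j|=R_j$ and $\int_0^1x_j^2\le1$. Let $\theta_j$ be constant on $[-1,0]$, and define it on $[0,T_j]$ by

$$E(\theta_j(t))^2=9R_j^2-\int_0^t(x_j^2+1).$$

Then $2R_j\le E\le3R_j$ and $R_j/e\le N\le R_j+1$, so $\zeta=1$.

On $[0,T_j]$ we have $\dot\theta_j<0$. The ranges of the $\theta_j$ are disjoint compact intervals accumulating only at $1$. So there is a locally Lipschitz $g$ with $g(\theta_j(t))=\dot x_j(t)$ for all $j$ and all $t\in[0,T_j]$.

Each $(x_j,\theta_j)$ is then a solution whose state at time $T_j$ has at least half its initial norm. Since $T_j\to\infty$, exponential stability fails. ∎

### The nonlinear system of [1]

After scaling, that system is

$$w_t=w_{ss}+F(w)+B^Tx,\qquad\dot x=A_0x+F_0(x)+\int_0^1Dw\,ds,$$

with Dirichlet disturbances bounded by $d$. We keep the standing assumptions of [1, §3]. They include $rF(r)\le c_0r^2-c_1|r|^{2q}$ with $c_1>0$. Assume $c_0<\pi^2$.

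By [1, Lemma 4.1], $w=v+\bar w$, where $|\bar w|\le d$ and $v$ has zero boundary values. Moreover, for every $\varepsilon>0$, $v$ solves the same PDE with an additional term bounded by $\varepsilon|v|^{2q-1}+\psi_\varepsilon(d)$, where $\psi_\varepsilon\in\mathcal K$.

**Corollary 7.** *Suppose some $V(x,v)$ satisfies (3) and (4), with $y=x$, input size $d$, and $\liminf_{r\to\infty}\alpha(r)/r>0$. Then this system is ISS.*

*Proof.* Take $\varepsilon=c_1$ and test the PDE with $v$. With $\omega=\pi^2-c_0$, this gives

$$\|v(t)\|\le e^{-\omega t}\|v(0)\|+\|B\|\int_0^te^{-\omega(t-s)}|x(s)|\,ds+\psi_{c_1}(d)/\omega,$$

and likewise from any initial time. So (7) holds.

Integrate this estimate, and use $|x|\le C_1(1+\alpha(|x|))$ and (4). For initial norm at most $N$, we obtain $\int_0^T(|x|+\|v\|)\le C_2(N)+C_3(d)T$. This is recurrence with $R(d)=C_3(d)+1$. Apply Lemma 6 and add back $\bar w$. ∎

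## 5. Proof of Theorem 3

Think of the integral terms as mass stored on a circle whose length is the delay, and of $Y$ as a flux around that circle. High density forces high flux nearby. The next lemma shows that a large total mass forces a large cumulative flux through *every* point. Its proof is modelled on the backward-path argument for queues in tandem.

**Lemma 8.** *Let $v,\mu\ge0$ be continuous, and put $\Phi(t)=v(t)+\int_{t-1}^t\mu$. Let $K\in\mathbb N$ and $r,g,\Gamma'\ge0$. Suppose that, on $[\tau,\tau+K]$,*

- *$\mu(t)\le g$ whenever $v(t)<r$;*
- *$\Phi(t)-\Gamma't$ is nonincreasing, with total decrease at most $D'$.*

*Then*

$$\sum_{k=1}^Kv(\tau+k)\ge\min\{Kr,\Phi(\tau)\}-g-D'.$$

*Proof.* Take $\tau=0$. Put $s_{K+1}=1$. For $k=K,\dots,1$, let $s_k$ be the largest $s\in[0,s_{k+1}]$ with $v(k-1+s)\ge r$, or $0$ if there is none.

Write $I_k(s)=\int_{k-1+s}^k\mu$, and let $D_k$ be the decrease of $\Phi-\Gamma't$ on $[k-1,k]$. The inequality $\Phi(k)\ge\Phi(k-1+s_k)-D_k$ reads

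$$v(k)\ge v(k-1+s_k)+I_{k-1}(s_k)-I_k(s_k)-D_k.$$

Summing, and using $I_K(1)=0$, gives

$$\sum_{k=1}^Kv(k)\ge\sum_{k=1}^Kv(k-1+s_k)+I_0(s_1)-\sum_{k=1}^K\int_{s_k}^{s_{k+1}}\mu(k-1+s)\,ds-D'.$$

In the last sum, the integrands are at most $g$ and the intervals have total length at most $1$.

If $s_1>0$, then every $s_k>0$, and the first sum on the right is at least $Kr$. If $s_1=0$, then the first two terms together are at least $v(0)+I_0(0)=\Phi(0)$. ∎

*Proof of Theorem 3.* Rescale time so that $Lh=1$. Along a solution with $\|u\|_\infty\le d$, put $\Gamma=\gamma(d)$ and

$$v(t)=\sum_{j=0}^{L-1}Y(x_{t-jh}),\qquad\mu(t)=\sum_{i=1}^L\sum_{j=0}^{i-1}W_i(x(t-jh)).$$

Then $V(x_t)=Y(x_t)+\int_{t-h}^t\mu$. Hence, for $t\ge1$,

$$\Phi(t):=\sum_{j=0}^{L-1}V(x_{t-jh})=v(t)+\int_{t-1}^t\mu.$$

Set $r=LC_0+2L(C_0+1)(\Gamma+1)+1$. By (5), $v(t)<r$ bounds every $|x(t-jh)|$ with $j<L$. It therefore implies $\mu(t)\le g$, for a constant $g$ independent of the solution. Fix an integer $K\ge\max(g,\Delta+1)$, and put

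$$R=Kr,\qquad T=\Delta+1+K\le2K.$$

We claim that

$$V(x_t)\ge R\text{ on }[0,T]\quad\Longrightarrow\quad V(x_T)\le V(x_0)-T. \tag{10}$$

Let $D=V(x_0)-V(x_T)+\Gamma T$. By (4), $D\ge\int_0^T\alpha(|x|)$. Also, $\Phi-L\Gamma t$ is nonincreasing on $[\Delta,T]$, with total decrease at most $LD$.

Apply Lemma 8 for each $\tau\in[\Delta,\Delta+1]$, and integrate in $\tau$. Together with the upper bound in (5), this gives

$$Kr-g-LD\le\int_{\Delta+1}^Tv\le LC_0(K+D).$$

By the choice of $r$ and $K$, it follows that $D\ge2K(\Gamma+1)\ge(\Gamma+1)T$. This proves (10).

Given $t$, apply (10) repeatedly from the last time in $[0,t]$ at which $V\le R$, or from $0$ if there is none. Use (4) on the remaining piece. The result is

$$V(x_t)\le\max\{R,\ V(x_0)-T\lfloor t/T\rfloor\}+\Gamma T.$$

Thus $\|x_t\|\le\alpha_1^{-1}(R+\Gamma T)$ once $t\ge\alpha_2(\|x_0\|)+T+\Delta$. The constants $R$ and $T$ depend only on $d$. So the system is recurrent, and Lemma 6 applies. ∎

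## 6. Proof of Theorem 4

The implication 2 ⇒ 1 is Theorem 3 with $Y=|\phi(0)|^2$ and $\nu=\delta_0$.

For the converse we use only one or two of the delays, and set the other $W_i$ to zero. Relabel so that $\ell\in\{1,2\}$, and rescale time so that $h_1=1$. Put $a(r)=\alpha(\sqrt r)$. Then $a(r)\le cr$ for some $c\ge1$.

A *flow* is a tuple $Q=(v,m_1,\dots,m_\ell,\sigma)$ of nonnegative Lipschitz functions on $\mathbb R$ such that

$$\dot v(t)+\sum_i\big(m_i(t)-m_i(t-h_i)\big)\le\sigma(t)\quad\text{a.e.} \tag{11}$$

Here $v$ will play the role of $|x|^2$, and $m_i$ that of $W_i(x)$. Sums of flows are flows. We write

$$[Q]=|\dot v|+\sigma+\sum_i(m_i+|\dot m_i|).$$

### 6.1 From flows to a delay system

**Lemma 9.** *Suppose there are a constant $C_*$ and a nondecreasing function $G_0$ with the following property. For every $J\in\mathbb N$ there is a flow of integer period such that*

$$v\ge J\text{ on }\mathbb Z,\qquad\langle\sigma+a(2v)\rangle\le C_*,\qquad[Q]\le G_0(v)\ \text{ a.e.}$$

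*Then some system $\dot x=f(x(t),x(t-h_1),\dots,x(t-h_\ell),u)$ in $\mathbb R^{\ell+1}$ has an $\alpha$-certificate (6) with smooth $W_i$ and is not ISS.*

*Proof.* **Step 1: from a bound in the mean to a pointwise bound.** Fix $J$. Put $\lambda=\sigma+a(2v)$ and

$$\Lambda_k=\int_k^{k+1}\lambda,\qquad w_k=e^{4c}\big(\Lambda_{k+1}-\langle\lambda\rangle\big),\qquad\Gamma=2c(1+2e^{4c}C_*).$$

Choose a smooth $\chi\ge0$ of integral $1$, supported in $(0,1)$ so close to $0$ that $v\ge J-1$ on the support of every $\chi(\cdot-k)$. Define the periodic function

$$b(t)=\int_{-\infty}^te^{-2c(t-s)}\Big(\Gamma-\lambda(s)+\sum_kw_k\chi(s-k)\Big)ds.$$

For $k\le t$, the term $e^{4c}\Lambda_k\chi(s-k+1)$ contributes at least $\Lambda_ke^{-2c(t-k-1)}$. This offsets the contribution of $-\lambda$ on $[k,k+1]$. The terms containing $\langle\lambda\rangle$ contribute at least $-2e^{4c}C_*$ in total. Hence $b\ge1$.

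The sequence $w_k$ is periodic with mean zero. So there is a periodic sequence $E_k\ge0$ with $E_k-E_{k-1}=-w_k$. Put $\tilde v=v+b$ and $\tilde m_i=m_i+1$, and add $\sum_kE_k\chi(\cdot-k)$ to $\tilde m_1$. From (11), the differential equation for $b$, and $a(v+b)\le a(2v)+2cb$, we get

$$\dot{\tilde v}(t)+\sum_i\big(\tilde m_i(t)-\tilde m_i(t-h_i)\big)+a(\tilde v(t))\le\Gamma. \tag{12}$$

In $\dot b$, $\tilde m_1$ and $\dot{\tilde m}_1$, the terms containing $\chi$ are bounded for each $J$, and vanish unless $\tilde v\ge J$. At any bounded level of $\tilde v$ they therefore occur for only finitely many $J$. Consequently there is one smooth $G\ge1$ such that, for all $J$,

$$|\dot{\tilde v}|+\sum_i\big(4\tilde m_i+|\dot{\tilde m}_i|\big)\le G(\tilde v).$$

**Step 2: the curves.** Let $W_i(x)=x_i^2G(|x|^2)$. For each $J$, define

$$x_i=\sqrt{\tilde m_i/G(\tilde v)}\quad(i\le\ell),\qquad x_{\ell+1}=\Big(\tilde v-\sum_{i\le\ell}x_i^2\Big)^{1/2}.$$

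Then $|x|^2=\tilde v$ and $W_i(x)=\tilde m_i$. Since $\tilde m_i\ge1$ and $x_{\ell+1}^2\ge1/2$, there is a smooth $G_1>0$, independent of $J$, with $|\dot x|\le G_1(|x|^2)$ a.e.

**Step 3: the vector field.** Choose a smooth $\bar a$ with $a\le\bar a\le a+1$. Denote the delayed values by $x^{(i)}$, and let $u=(u_0,u')$. For $x\ne0$, let $P$ be the nearest point to $G_1(|x|^2)u'$ in the half-space

$$\Big\{e:\ 2x\cdot e\le\Gamma+1-\bar a(|x|^2)+\sum_i\big(W_i(x^{(i)})-W_i(x)\big)\Big\}.$$

Put $\zeta=\min\{1,\ u_0^2,\ (2|x|^2-1)_+\}$ and

$$f=-\tfrac12(1-\zeta)\big(c+G(|x|^2)\big)x+\zeta P.$$

This $f$ is locally Lipschitz and vanishes at the origin. The functional (6) satisfies

$$D^+V=2x\cdot f+\sum_i\big(W_i(x)-W_i(x^{(i)})\big)\le-\alpha(|x|)+(\Gamma+1)u_0^2.$$

Along each curve of Step 2, (12) says that $\dot x$ lies in the half-space. So the curve is a solution for the input $u_0=1$, $u'=\dot x/G_1(|x|^2)$. These periodic solutions have $|u|\le\sqrt2$ and $\max|x|^2\ge J$. The system is not ISS. ∎

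It remains to construct the flows. In both constructions, level $j$ supplies one unit of flux on a short interval. Its own mass is stored only where the lower levels already supply flux $j-1$. The constructions differ in how this mass is recycled.

### 6.2 The case $\liminf\alpha(r)/r^2=0$

Take $\ell=1$. Since $\liminf a(r)/r=0$ and $a$ is increasing, there are positive integers $K_j$ with $K_{j+1}\ge2K_j$ and $a(8K_j)\le2^{-j}K_j$.

Choose smooth $P_j:[0,1]\to[0,1]$ that vanish within $2^{-j-2}$ of the endpoints and equal $1$ at distance at least $2^{-j-1}$ from them. Let $r_j(k)\in\{0,\dots,K_j-1\}$ be the residue of $k$ modulo $K_j$. For $t=k+s$ with $s\in[0,1]$, set

$$v_j(t)=1+\big(r_j(k-1)-r_j(k)\big)P_j(s),\qquad n_j(t)=r_j(k)P_j'(s)+K_j|P_j'(s)|.$$

The coefficient of $P_j$ is $K_j-1$ if $K_j$ divides $k$, and $-1$ otherwise. So $v_j,n_j\ge0$, and $\dot v_j(t)+n_j(t)-n_j(t-1)=0$.

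Thus $v=\sum_{j=1}^Jv_j$, $m_1=\sum_{j=1}^Jn_j$ and $\sigma=0$ form a periodic flow with $v=J$ on $\mathbb Z$.

On the support of $P_j'$, all $P_i$ with $i<j$ vanish, so $v\ge j-1$ there. This gives $[Q]\le G_0(v)$ with $G_0$ independent of $J$.

Finally, let $S=\sum_{j\le J}(1-P_j)$, so that $\langle S\rangle\le1$. On $[k,k+1]$ we have $v\le S+2\max\{K_j:j\le J,\ K_j\mid k\}$, where an empty maximum is $0$. Therefore

$$a(2v)\le4cS+\sum_{j\le J,\ K_j\mid k}a(8K_j).$$

Hence $\langle a(2v)\rangle\le4c+1$, and Lemma 9 applies.

### 6.3 Incommensurate delays

Take $\ell=2$, with $h_1=1$ and $h_2$ irrational. A *progression* is a set $\{t_k=t_0+ke:0\le k<N\}$ with step $e\in\{h_1,h_2\}$.

Let $c_1=8$ and $c_j=(1+2^{-j})c_{j-1}+2^{1-j}$. This sequence is bounded, because $c_j+2=(1+2^{-j})(c_{j-1}+2)$.

**Lemma 10.** *There are $\delta_j>0$, $L_j\in\mathbb N$ and $M_j\ge0$ with the following property. For every $j\ge1$, each progression of $N\ge L_j$ points has a flow, decaying exponentially at $\pm\infty$, such that*

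1. *$v\ge j$ within distance $\delta_j$ of the progression;*
2. *$\int_{\mathbb R}(v+\sigma)\le c_jN$;*
3. *$[Q]\le v\,g_j(v)$, where $g_j(r)=2+\sum_{i=2}^jM_i\mathbf 1_{\{r\ge i-1\}}$.*

Since $g_j$ is nondecreasing, property 3 is preserved under sums of flows.

*Proof.* For $j=1$, take $v=\sigma=2\sum_k\exp(-|t-t_k|)$, $m_1=m_2=0$, $\delta_1=1/2$ and $L_1=1$.

Let $j\ge2$. We treat one step $e$ and call the other delay $e'$. At the end we take the smaller $\delta_j$, and the larger $L_j$ and $M_j$, of the two cases.

Since $e/e'$ is irrational, there are integers $p\ge1$ and $q\ge L_{j-1}$ with

$$0<\eta:=pe-qe'\le\min(\delta_{j-1},2^{-j}).$$

Put $K=\max(p,2^jq)$, $L_j=2^{j+1}K$ and $\delta_j=\eta/4$. Let $\chi\ge0$ be smooth, of integral $1$, and supported in $[-\eta/4,\eta/4]$. Write $\chi_\tau=\chi(\cdot-\tau)$ and $t_k^\pm=t_k\pm\eta/2$.

We use two kinds of moves.

- A *crossing* from $t_k^-$ to $t_k^+$ adds $\int_{-\infty}^t(\chi_{t_k^-}-\chi_{t_k^+})$ to $v$. This function is nonnegative, has integral $\eta$, and equals $1$ within $\eta/4$ of $t_k$.
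- A *hop* from $\tau$ to $\tau+h_i$ adds $\chi_\tau$ to $m_i$.

A move from $\tau$ to $\tau'$ contributes $\chi_\tau-\chi_{\tau'}$ to the left side of (11). By telescoping, a chain of consecutive moves starting at $\tau$ is a flow with $\sigma=\chi_\tau$.

Make one crossing at every $t_k$. Whenever $k+2K<N$, link $t_k^+$ to $t_{k+2K}^-$ as follows. Let $k'$ be the least multiple of $K$ with $k'\ge k$.

- Hop with step $e$ to $t_{k'}^+$.
- Hop $q$ times with step $e'$. This arrives at $t_{k'}^++qe'=t_{k'+p}^-$.
- Hop with step $e$ to $t_{k+2K}^-$. This is possible because $k'+p\le k+2K$.

The crossings and links form $2K$ chains, one for each residue modulo $2K$. Their sum $Q^*$ is a flow with

$$\int(v^*+\sigma^*)=N\eta+2K\le2^{1-j}N.$$

Each link has bounded duration and a bounded number of moves, so only boundedly many moves affect any given time. Hence $[Q^*]\le M_j$, with $M_j$ independent of $N$ and $t_0$.

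The flow $Q^*$ is supported within $\eta$ of the original progression and of the side progressions $\{t_{k'}^++ne':0\le n<q\}$. Links with the same $k'$ share their side progression, and $0\le k'<N-K$. So there are at most $N/K$ side progressions, each with $q\ge L_{j-1}$ points.

Add to $Q^*$ the level $j-1$ flows of the original progression and of all side progressions. Property 1 holds because each crossing adds $1$ to a flux of at least $j-1$. Property 2 holds because the total integral is at most

$$c_{j-1}N+c_{j-1}qN/K+2^{1-j}N\le c_jN.$$

Finally, $\eta\le\delta_{j-1}$ gives $v\ge j-1\ge1$ on the support of $Q^*$. Thus $[Q^*]\le vM_j\mathbf 1_{\{v\ge j-1\}}$, which proves property 3. ∎

Given $J$, take the level $J$ flow of $\{0,1,\dots,L_J-1\}$, and sum its translates by multiples of $L_J$. The result is a periodic flow with $v\ge J$ on $\mathbb Z$ and $\langle\sigma+a(2v)\rangle\le2c\sup_jc_j$. It satisfies $[Q]\le G_0(v)$, where

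$$G_0(r)=r\Big(2+\sum_{2\le i\le r+1}M_i\Big)$$

does not depend on $J$. Lemma 9 applies, and Theorem 4 is proved. ∎

**Remark.** The construction in §6.3 gives no polynomial bound on the $W_i$. We do not know whether incommensurate delays admit a counterexample with polynomial $W_i$ and quadratic $\alpha$.
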